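\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lm}{Lemma}[section]
\newtheorem{pr}[lm]{Proposition}
\newtheorem{cor}[lm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{rmk}[lm]{Remark}

\newcommand{\rev}{\mathrm{rev}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Zeros and coefficients of $Z$-polynomials of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $Z$-polynomial of a convex polytope, which is assembled from the local intersection cohomology of its faces and of their duals. We show that this polynomial is real-rooted for all $d$-dimensional polytopes if and only if $d\leq 5$. When the dimension varies, its zeros are dense in the complex plane, and log-concavity can fail by an arbitrarily large factor at any prescribed index $k\geq 2$. We then use the hard Lefschetz theorem to show that a sharp comparison with the binomial distribution, which real-rootedness would imply, holds for every polytope.
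\end{abstract}

\maketitle

\section{Introduction}

The toric $g$-polynomial of a convex polytope records the local intersection cohomology of the affine toric variety defined by the cone over the polytope \cite{Sta1}. It is an instance of a Kazhdan--Lusztig--Stanley polynomial \cite{Sta2}, as are the Kazhdan--Lusztig polynomials of Coxeter groups and of matroids. Each of these local invariants has a global companion, the \emph{$Z$-polynomial} \cite{PXY,Pro}. For a polytope $P$ of dimension $d$ it is
\[
Z_P(t)=\sum_F t^{\dim F+1}\,g(F;t^{-1})\,g(F^\diamond;t)=\sum_{k=0}^{d+1}z_k t^k,
\]
where $F$ runs over all faces, including $\emptyset$ and $P$, and $F^\diamond$ is the corresponding face of the dual polytope. This polynomial is palindromic, and its coefficients are nonnegative by Karu's theorem \cite{Karu}. In answer to a question of Proudfoot, Ferroni and Riccardi \cite{FR} identified it with the toric $h$-polynomial of the poset of intervals of the face lattice. That poset need not be the face lattice of a polytope \cite{Dob}.

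In this paper we address the question of whether $Z_P$ is real-rooted, or at least log-concave. This is the counterpart for polytopes of the conjecture that Proudfoot, Xu and Young \cite{PXY} made for matroids. Faustini, Ferroni and Piazza \cite{FFP} recently answered the same question for the Chow and augmented Chow polynomials of polytopes, by constructing a $140$-dimensional counterexample. To our knowledge the case of the $Z$-polynomial has remained open. Our first result determines exactly the dimensions in which real-rootedness holds.

\begin{thmA}
If $P$ is a polytope of dimension at most $5$, then $Z_P$ has only real zeros. For every $d\geq 6$ there is a simplicial $d$-polytope whose $Z$-polynomial has a nonreal zero.
\end{thmA}

The first assertion comes down to a quadratic inequality for the flag numbers of $5$-polytopes, which is an equality for the join of two equal polygons. For the second assertion, a $6$-polytope with $9$ vertices suffices. If the dimension is allowed to grow, then no zero-free region is left at all.

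\begin{thmB}
The zeros of the $Z$-polynomials of simplicial polytopes form a dense subset of $\C$.
\end{thmB}

We next determine which of the log-concavity inequalities hold for all polytopes.

\begin{thmC}
Every polytope satisfies $z_1^2\geq z_0z_2$. On the other hand, for each fixed $k\geq 2$ there are simplicial $d$-polytopes such that
\[
\frac{z_{k-1}z_{k+1}}{z_k^2}\geq \bigl(1-o(1)\bigr)\,\frac{k-1}{16(k+1)^2}\;d\qquad\text{as } d\to\infty .
\]
There is a simplicial $100$-polytope with $302$ vertices for which $z_2^2<z_1z_3$.
\end{thmC}

The coefficients of a palindromic polynomial with only negative zeros are at least as concentrated as the binomial coefficients. This property does hold for all polytopes.

\begin{thmD}
If $P$ is a $d$-polytope and $n=d+1$, then for every $k\geq 0$ we have
\begin{equation}\label{eq_D}
(k+1)z_{k+1}\geq \sum_{l=0}^{k}(n-2l)z_l .
\end{equation}
Consequently, $Z_P(t)\leq Z_P(1)\left(\frac{1+t}{2}\right)^n$ for all $t\geq 0$, and the probability distribution $\bigl(z_k/Z_P(1)\bigr)_k$ has variance at most $n/4$. The variance is equal to $n/4$ if and only if $P$ is a simplex.
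\end{thmD}

We do not decide whether $Z_P$ is unimodal for every polytope. In view of \cite{FR}, this is a special case of Stanley's conjecture on the toric $h$-vectors of Gorenstein$^*$ lattices \cite{Sta1}.

Two ideas in the construction of our examples come from earlier work. Gal \cite{Gal} disproved the real root conjecture for flag spheres by subdividing so as to increase the first $\gamma$-coefficient alone, and we achieve the same effect by stacking. The passage from a two-parameter family of polynomials to a dense set of zeros is modeled on Sokal's treatment of chromatic roots \cite{Sok}.

\medskip

The paper is organized as follows. Section~2 contains the definitions and the formulas for the first coefficients of $Z_P$. In Section~3 we prove real-rootedness in dimension at most five. In Section~4 we express the $Z$-polynomial of a simplicial polytope in terms of its $g$-vector, and in Section~5 we use this to complete the proofs of Theorems~A, B and~C. Section~6 is devoted to Theorem~D.

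\section{Basic facts about $Z$-polynomials}

\subsection*{Toric $g$-polynomials}
Let $P$ be a polytope of dimension $d\geq 0$, and put $n=d+1$. The rank of a face is $r(F)=\dim F+1$, and we put $\rho(F,G)=r(G)-r(F)$ for $F\leq G$. We work in the incidence algebra of the face lattice over $\mathbb Z[t]$. For an element $\varphi$ with $\deg \varphi(F,G)\leq\rho(F,G)$, let
\[
\varphi^{\rev}(F,G;t)=t^{\rho(F,G)}\varphi(F,G;t^{-1}).
\]
The element $\kappa=(t-1)^{\rho}$ has inverse $(1-t)^\rho$, because the lattice is Eulerian. By \cite{Sta2}, there are unique elements $g$ and $g^*$ that are equal to $1$ on the diagonal, have degree $<\rho/2$ off the diagonal, and satisfy
\begin{equation}\label{eq_def}
g^{\rev}=g\,\kappa,\qquad (g^*)^{\rev}=\kappa\, g^* .
\end{equation}
Thus $g(F,G;t)=\sum_i g_i(F,G)t^i$ is the toric $g$-polynomial of the interval $[F,G]$, and $g^*(F,G;t)$ is that of the dual interval. All these coefficients are nonnegative \cite{Karu}. We abbreviate $g_i(F)=g_i(\emptyset,F)$, $g_i=g_i(P)$ and $g_i^*=g^*_i(\emptyset,P)$.

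The $Z$-polynomial is the value at $(\emptyset,P)$ of
\[
g^{\rev}g^*=g\,\kappa\, g^*=g\,(g^*)^{\rev}.
\]
It is therefore palindromic of degree $n$, and it is unchanged when $P$ is replaced by its dual. We can write uniquely
\[
Z_P(t)=(1+t)^n\,\Gamma_P(s),\qquad s=\frac{t}{(1+t)^2},\qquad \Gamma_P(s)=\sum_{k\leq n/2}\gamma_k s^k .
\]
A factor $1+\lambda s$ of $\Gamma_P$ gives the factor $t^2+(2+\lambda)t+1$ of $Z_P$. Hence $Z_P$ is real-rooted if all zeros of $\Gamma_P$ are negative, while it has a nonreal zero if $\Gamma_P$ has one.

The face lattice of a join of polytopes is the product of their face lattices. By the uniqueness in (\ref{eq_def}), the polynomials $g$, $g^*$ and $Z$ are multiplicative under joins. In particular, passing to the pyramid over $P$ multiplies $Z_P$ by $1+t$.

The next two identities are standard. The first is due to Stanley \cite{Sta2}.

\begin{lm}\label{lm_ids}
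With $F$ running over all faces and $Q$ over the facets of $P$, we have
\begin{align}
\sum_F(-1)^{r(F)}g(\emptyset,F;t)\,g^*(F,P;t)&=0,\label{eq_inv}\\
\sum_Q\sum_j g_j(Q)&=\sum_j (n-2j)g_j.\label{eq_one}
\end{align}
In particular, $Z_P(-1)=0$.
\end{lm}

\begin{proof}
The element $\hat g=(-1)^\rho g$ satisfies $\hat g^{\rev}=\hat g\kappa^{-1}$. Therefore $\hat g g^*$ is fixed by $\rev$. Off the diagonal it has degree $<\rho/2$, so it vanishes there. This is (\ref{eq_inv}), and setting $t=-1$ gives $Z_P(-1)=0$. To obtain (\ref{eq_one}), differentiate $g^{\rev}=g\kappa$ at $t=1$.
\end{proof}

\subsection*{The first coefficients}
Suppose that $d\geq 4$. Let $f_i$ be the number of $i$-dimensional faces of $P$, and let $I$ be the number of vertex--facet incidences. We put
\begin{gather*}
x=g_1=f_0-n,\qquad y=g_1^*=f_{d-1}-n,\\
\beta=I-n(n-1)-(n-2)(x+y).
\end{gather*}
Recall (see \cite{Kal}) that
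\begin{equation}\label{eq_g2}
g_2=f_1+\sum_{\dim F=2}g_1(F)-df_0+\binom n2 .
\end{equation}

\begin{lm}\label{lm_first}
If $d\geq 4$, then $z_1=n+x+y$ and $z_2=g_2+g_2^*+I-\binom n2$. Equivalently,
\[
\gamma_1=x+y,\qquad \gamma_2=g_2+g_2^*+\beta .
\]
\end{lm}

\begin{proof}
The definition gives $z_1=g_1^*+f_0$ and
\[
z_2=g_2^*+\sum_{\dim v=0}g_1^*(v,P)+f_1+\sum_{\dim F=2}g_1(F).
\]
The sum over the vertices is equal to $I-df_0$, so the formula for $z_2$ follows from (\ref{eq_g2}). Finally, $\gamma_1=z_1-n$ and $\gamma_2=z_2-\binom n2-(n-2)\gamma_1$.
\end{proof}

We will also need to count diagonals. If $G$ is a face of dimension at least $3$, let $\nu(G)$ be the number of pairs of vertices whose smallest common face is $G$. If $G$ is an $m$-gon, let
\[
\nu(G)=\frac{m(m-3)}2-(m-3)=\binom{g_1(G)+1}{2}.
\]
Sorting the $\binom{f_0}{2}$ pairs of vertices by their smallest common face and using (\ref{eq_g2}), we obtain for every polytope of dimension $d\geq4$
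\begin{equation}\label{eq_diag}
\binom{g_1+1}{2}-g_2=\sum_{\dim G\geq 2}\nu(G)\geq 0 .
\end{equation}

\begin{cor}\label{cor_first}
If $d\geq 4$, then $z_1^2\geq z_0z_2$.
\end{cor}

\begin{proof}
By (\ref{eq_diag}) and its dual, $g_2\leq x^2$ and $g_2^*\leq y^2$. Since $I\leq (x+n)(y+n)$, Lemma~\ref{lm_first} gives $z_2\leq (x+y+n)^2=z_1^2$, while $z_0=1$.
\end{proof}

\section{Real-rootedness in dimension at most five}

In this section $P$ is a $5$-polytope, so $n=6$. The letters $v$, $F$ and $Q$ stand for its vertices, its $2$-faces and its facets, respectively. We put
\[
x_Q=g_1(Q),\qquad y_v=g_1^*(v,P),\qquad x_F=g_1(F),\qquad y_F=g_1^*(F,P).
\]
Thus $F$ has $x_F+3$ edges and lies in $y_F+3$ facets. We also put
\[
a=\sum_v g_2^*(v,P),\qquad b=\sum_Q g_2(Q),\qquad c=\sum_F x_Fy_F .
\]
Duality interchanges the letters $x$ and $y$, as well as $a$ and $b$, and it fixes $\beta$ and $c$.

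\begin{lm}\label{lm_linear}
The following hold:
\begin{enumerate}
\item[i)] $\sum_Q x_Q=\beta+4x-y$ and $\sum_v y_v=\beta+4y-x$.
\item[ii)] $b=2g_2-\beta$ and $a=2g_2^*-\beta$.
\item[iii)] $g_2+g_2^*=2\beta-c$ and $0\leq c\leq\beta$.
\item[iv)] $x_F+y_F\leq\min\{x,y\}$ for every $2$-face $F$.
\end{enumerate}
\end{lm}

\begin{proof}
We have $\sum_Qx_Q=I-5(y+6)$ and $I=\beta+30+4(x+y)$. Together with duality, this gives i). Identity (\ref{eq_one}) reads
\[
(y+6)+\sum_Qx_Q+b=6+4x+2g_2,
\]
and ii) follows. The coefficient of $t^2$ in (\ref{eq_inv}) gives $g_2+g_2^*=a+b+c$. Combining this with ii), we get $g_2+g_2^*=2\beta-c$ and $a+b=2(\beta-c)$. As $a,b,c\geq0$, this proves iii).

Each edge of $F$ lies in a facet that does not contain $F$, and such a facet meets $F$ exactly in that edge. Therefore $(x_F+3)+(y_F+3)\leq f_4=y+6$. The bound by $x$ is the dual statement.
\end{proof}

The main step is a bound for the second moments of the numbers $x_Q$ and $y_v$.

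\begin{lm}\label{lm_second}
We have
\[
\sum_Qx_Q^2+\sum_vy_v^2\leq \Bigl(\frac{x+y}{2}+4\Bigr)c+3(x^2+y^2)-10\beta .
\]
\end{lm}

\begin{proof}
Apply (\ref{eq_diag}) to each facet and add the results. A $2$-face $F$ is counted $y_F+3$ times, and a face of larger dimension is counted at most twice. Comparing with (\ref{eq_diag}) for $P$, we obtain
\[
\sum_Q\binom{x_Q+1}{2}-b\leq \sum_F\binom{x_F+1}{2}y_F+3\binom{x+1}{2}-3g_2 .
\]
After multiplying by $2$ and using i) and ii) of Lemma~\ref{lm_linear}, this becomes
\[
\sum_Qx_Q^2\leq\sum_Fx_F^2y_F+c+3x^2-x+y-2g_2-3\beta .
\]
Adding the dual inequality gives
\[
\sum_Qx_Q^2+\sum_vy_v^2\leq\sum_F(x_F+y_F)x_Fy_F+2c+3(x^2+y^2)-2(g_2+g_2^*)-6\beta .
\]
We conclude by iii) and iv) of Lemma~\ref{lm_linear}.
\end{proof}

\begin{pr}\label{pr_five}
For every $5$-polytope, $\Gamma_P(s)=1+\gamma_1s+\gamma_2s^2$ with $\gamma_1\geq 0$ and $0\leq 4\gamma_2\leq\gamma_1^2$.
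\end{pr}

\begin{proof}
We have $\gamma_3=0$, since $Z_P(-1)=0$. Put $u=x+y$ and $\delta=y-x$. By Lemmas~\ref{lm_first} and \ref{lm_linear}, we have $\gamma_1=u\geq0$ and $\gamma_2=3\beta-c\geq 0$.

Let $\varepsilon=4\delta/(u+12)$. We apply the inequality $w^2\geq 2\lambda w-\lambda^2$ with $\lambda=u/4-\varepsilon$ to the $y+6$ numbers $x_Q$, and with $\lambda=u/4+\varepsilon$ to the $x+6$ numbers $y_v$. By Lemma~\ref{lm_linear}~i), this yields
\begin{align*}
\sum_Qx_Q^2+\sum_vy_v^2&\geq u\beta+\frac{3u^2}{2}-\frac{u^2(u+12)}{16}+\frac{u+20}{2}\,\varepsilon\delta-(u+12)\varepsilon^2\\
&=u\beta+\frac{3u^2}{2}-\frac{u^2(u+12)}{16}+2\delta^2 .
\end{align*}
We compare this with Lemma~\ref{lm_second}, where $3(x^2+y^2)=\frac32(u^2+\delta^2)$. Since $2\delta^2\geq\frac32\delta^2$, we get
\[
(2u+20)\beta-(u+8)c\leq \frac{u^2(u+12)}{8}.
\]
The left-hand side is equal to
\[
\frac{u+12}{2}\,(3\beta-c)+\frac{u+4}{2}\,(\beta-c).
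\]
As $\beta\geq c$, it follows that $3\beta-c\leq u^2/4$.
\end{proof}

\begin{cor}\label{cor_five}
The $Z$-polynomial of every polytope of dimension at most $5$ is real-rooted.
\end{cor}

\begin{proof}
By taking pyramids, we may assume that the dimension is $5$. All zeros of $\Gamma_P$ are then negative, by Proposition~\ref{pr_five}.
\end{proof}

\begin{rmk}
An $m$-gon has $\Gamma(s)=1+2(m-3)s$. Hence the join of two $m$-gons satisfies $4\gamma_2=\gamma_1^2$, and Proposition~\ref{pr_five} is sharp for infinitely many polytopes.
\end{rmk}

\section{$Z$-polynomials of simplicial polytopes}

For $p,q\geq0$, let $T_{p,q}$ be the dual of the product of simplices $\Delta^p\times\Delta^q$. It is a simplicial polytope of dimension $p+q$, with boundary complex $\partial\Delta^p*\partial\Delta^q$ and $g$-polynomial $1+t+\dots+t^{\min\{p,q\}}$. We put
\[
L_{p,q}(t)=\sum_i\binom pi\binom qi t^i,\qquad\text{so that}\qquad
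\sum_{p,q\geq0}L_{p,q}(t)X^pY^q=\frac1{(1-X)(1-Y)-tXY}.
\]
The following lemma is known (see \cite{Bay}). It reflects the fact that the staircase triangulation defines a small toric resolution.

\begin{lm}\label{lm_prod}
The $g$-polynomial of $\Delta^p\times\Delta^q$ is $L_{p,q}(t)$.
\end{lm}

\begin{proof}
The staircase triangulation of $\Delta^p\times\Delta^q$ has $h$-polynomial $L_{p,q}$, and it restricts to a staircase triangulation of each face. Let $h_F$ be the $h$-polynomial of its restriction to $F$. The simplices $\sigma$ in the relative interior of $F$ satisfy
\[
\sum_\sigma t^{|\sigma|}(1-t)^{r(F)-|\sigma|}=h_F^{\rev},
\]
see \cite[Chapter~II]{Sta3}. Therefore $h_G=\sum_{F\leq G}h_F^{\rev}\,(1-t)^{\rho(F,G)}$ for every face $G$. Applying $\rev$, we see that the $h_F$ satisfy the recursion (\ref{eq_def}) for $g(\emptyset,F;t)$. They also satisfy the degree bound, since $\min\{p,q\}<(p+q+1)/2$.
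\end{proof}

\begin{pr}\label{pr_circuit}
The polynomial $\Gamma_{p,q}:=\Gamma_{T_{p,q}}$ is given by
\[
\Gamma_{p,q}(s)=\sum_{i=0}^{\min\{p,q\}}s^iL_{p-i,q-i}(s).
\]
\end{pr}

\begin{proof}
A face of $T_{p,q}$ other than the polytope itself is a simplex with $i\leq p$ vertices in $\Delta^p$ and $j\leq q$ vertices in $\Delta^q$. Its dual face is $\Delta^{p-i}\times\Delta^{q-j}$. By Lemma~\ref{lm_prod},
\[
Z_{T_{p,q}}(t)=\sum_{i\leq p,\;j\leq q}\binom{p+1}{i}\binom{q+1}{j}t^{i+j}L_{p-i,q-j}(t)+\sum_{i=0}^{\min\{p,q\}}t^{p+q+1-i}.
\]
We multiply by $X^pY^q$ and sum, using $\sum_i\binom{l+i+1}{i}(tX)^i=(1-tX)^{-l-2}$. With
\[
D=\bigl(1-(1+t)X\bigr)\bigl(1-(1+t)Y\bigr)-tXY,
\]
the result is
\[
\sum_{p,q}Z_{T_{p,q}}(t)X^pY^q=\frac{1}{(1-tX)(1-tY)}\Bigl(\frac1D+\frac{t}{1-tXY}\Bigr)=\frac{1+t}{(1-tXY)D}.
\]
The last step uses the identity $1-tXY+tD=(1+t)(1-tX)(1-tY)$. After replacing $X$ and $Y$ by $X/(1+t)$ and $Y/(1+t)$, we obtain
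\[
\sum_{p,q}\Gamma_{p,q}(s)X^pY^q=\frac{1}{(1-sXY)\bigl((1-X)(1-Y)-sXY\bigr)},
\]
which is the assertion.
\end{proof}

\begin{cor}\label{cor_simpl}
If $P$ is a simplicial $d$-polytope, then
\[
\Gamma_P(s)=1+\sum_{j=1}^{\lfloor d/2\rfloor}g_j\cdot\bigl(\Gamma_{j,d-j}(s)-\Gamma_{j-1,d-j+1}(s)\bigr).
\]
\end{cor}

\begin{proof}
By (\ref{eq_def}), the polynomial $Z_P$ depends linearly on the flag vector of $P$. For simplicial $d$-polytopes, the flag vector depends linearly on $(g_0,\dots,g_{\lfloor d/2\rfloor})$, by the Dehn--Sommerville equations. The formula holds for the polytopes $T_{j,d-j}$, and their $g$-vectors form a basis.
\end{proof}

\section{Nonreal zeros and failure of log-concavity}

For $p,q\geq 2$ and $d=p+q$, let $P(p,q,N)$ be a polytope obtained from $T_{p,q}$ by stacking $N$ times, that is, by successively attaching $N$ shallow pyramids to facets. It is simplicial and has $d+2+N$ vertices. Each stacking raises $g_1$ by one and leaves the other $g_j$ unchanged. Since $\Gamma_{0,d}=1$ and $\Gamma_{1,d-1}=1+ds$, Corollary~\ref{cor_simpl} gives
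\begin{equation}\label{eq_stack}
\Gamma_{P(p,q,N)}(s)=\Gamma_{p,q}(s)+Nds .
\end{equation}
All our examples belong to this family.

\begin{proof}[Proof of Theorem~A]
The first assertion is Corollary~\ref{cor_five}. For $d\geq 6$, consider $P=P(3,d-3,N)$. By Proposition~\ref{pr_circuit} and (\ref{eq_stack}), the polynomial $\Gamma_P$ is a cubic with positive coefficients, of which only $\gamma_1$ depends on $N$. For large $N$ we have $\gamma_2^2<3\gamma_1\gamma_3$. The derivative of $\Gamma_P$ then has no real zero, so $\Gamma_P$ and $Z_P$ have nonreal zeros.
\end{proof}

\begin{rmk}
The $6$-polytope $P=P(3,3,1)$ has $9$ vertices, and $\Gamma_P=1+16s+14s^2+4s^3$ has discriminant $-10640$. Hence
\[
Z_P(t)=1+23t+115t^2+241t^3+241t^4+115t^5+23t^6+t^7
\]
is not real-rooted.
\end{rmk}

\begin{proof}[Proof of Theorem~B]
The map $t\mapsto t/(1+t)^2$ is open on $\C\smallsetminus\{-1\}$, so it is enough to prove that the zeros of the polynomials (\ref{eq_stack}) are dense. Fix a closed disk $B$, with center $s_0$, that avoids $(-\infty,0]\cup\{1\}$. Let $\lambda(s)=(1+\sqrt s)^2$, where $\operatorname{Re}\sqrt s>0$. On $B$ we have
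\[
|\lambda(s)|=1+2\operatorname{Re}\sqrt s+|s|>\max\{1,|s|\}.
\]

We have $L_{p,p}(s)=(1-s)^p\,\mathsf P_p\bigl(\frac{1+s}{1-s}\bigr)$, where $\mathsf P_p$ is the Legendre polynomial. The zeros of $\mathsf P_p$ lie in $[-1,1]$. Moreover, $\mathsf P_p(w)/\mathsf P_{p-1}(w)$ converges locally uniformly on $\C\smallsetminus[-1,1]$ to the branch of $w+\sqrt{w^2-1}$ of modulus greater than $1$, see \cite[Theorem~8.21.1]{Sze}. Therefore $L_{p,p}$ has no zero in $B$, and $L_{p,p}/L_{p-1,p-1}\to\lambda$ uniformly on $B$.

By Proposition~\ref{pr_circuit}, the functions $R_p=\Gamma_{p,p}/L_{p,p}$ satisfy
\[
R_p=1+\frac{sL_{p-1,p-1}}{L_{p,p}}\,R_{p-1}.
\]
As $\max_B|s/\lambda|<1$, they converge uniformly to the nowhere vanishing function $(1-s/\lambda)^{-1}$. It follows that $\phi_p=\Gamma_{p,p}/(2ps)$ has no zero in $B$ for large $p$, and that $\phi_p/\phi_{p-1}\to\lambda$ uniformly. By summing the logarithms of these ratios, we obtain branches of $\log\phi_p$ such that
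\[
\tfrac1p\log\phi_p\longrightarrow\log\lambda\qquad\text{uniformly on }B.
\]

Let $N_p=\lceil|\lambda(s_0)|^p\rceil$. Since $|\lambda(s_0)|>1$, we can choose odd integers $m_p$ such that
\[
w_p=\tfrac1p\bigl(\log N_p+\pi\sqrt{-1}\,m_p\bigr)\longrightarrow\log\lambda(s_0).
\]
The function $\log\lambda$ is not constant. By Hurwitz's theorem, for large $p$ there is $s\in B$ with $\frac1p\log\phi_p(s)=w_p$. Then $\phi_p(s)=-N_p$, and by (\ref{eq_stack}) this means that $\Gamma_{P(p,p,N_p)}(s)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The inequality $z_1^2\geq z_0z_2$ follows from Corollary~\ref{cor_first} when $d\geq 4$, and from Corollary~\ref{cor_five} and Newton's inequalities otherwise.

Fix $k\geq2$, and let $p=\lfloor d/2\rfloor$ and $q=d-p$. By (\ref{eq_stack}), the coefficients of the $Z$-polynomial of $P(p,q,N)$ are $z_j=A_j+NB_j$, where $A_j$ is the coefficient of $t^j$ in $Z_{T_{p,q}}$ and $B_j=d\binom{d-1}{j-1}$. For fixed $j\geq1$, Proposition~\ref{pr_circuit} gives
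\[
A_j\sim\binom pj\binom qj\sim\frac{(d^2/4)^j}{(j!)^2},\qquad B_j\sim\frac{d^j}{(j-1)!}\qquad(d\to\infty).
\]
Take $N=\lfloor A_k/B_k\rfloor$, which tends to infinity with $d$. Then $z_k\leq 2A_k$, while
\[
z_{k-1}\geq NB_{k-1}\sim\frac{k-1}{d}\,A_k,\qquad z_{k+1}\geq A_{k+1}\sim\frac{d^2}{4(k+1)^2}\,A_k .
\]
This proves the asymptotic bound.

Finally, the $100$-polytope $P(50,50,200)$ has $302$ vertices, and
\begin{align*}
\gamma_1&=50^2+1+200\cdot 100=22\,501,\\
\gamma_2&=1225^2+49^2+1=1\,503\,027,\\
\gamma_3&=19600^2+1176^2+48^2+1=385\,545\,281 .
\end{align*}
From $z_j=\sum_i\gamma_i\binom{101-2i}{j-i}$ we get
\[
z_1=22\,602,\qquad z_2=3\,735\,676,\qquad z_3=640\,657\,901 .
\]
Thus $z_2^2<1.4\cdot 10^{13}<z_1z_3$.
\end{proof}

\section{Comparison with the binomial distribution}

We now return to arbitrary polytopes. The proof of Theorem~D is a double count of pairs of incident faces, and its geometric input is a truncated form of (\ref{eq_one}).

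\subsection*{An inequality between a polytope and its facets}
We use the combinatorial intersection cohomology of \cite{BBFK,BL}. Suppose that $n\geq2$. Let $\sigma\subset V=\R^n$ be the cone over $P$, and let $S$ be the ring of polynomial functions on $V$, with linear forms in degree one. Choose an interior point $e$ of $\sigma$ and a linear form $\ell$ with $\ell(e)=1$. Let $S'\subset S$ be the ring of polynomial functions on $V/\R e$, so that $S=S'[\ell]$.

Let $M$ be the graded $S$-module of sections of the minimal extension sheaf over $\partial\sigma$. For a facet $Q$, let $M_Q$ be the module of sections over the cone over $Q$, and let $S_Q$ be the ring of polynomial functions on the span of that cone. We need the following facts from \cite{BBFK,BL,Karu}; see also the survey \cite{Bra}.
\begin{enumerate}
\item[(a)] The restriction map $M\to M_Q$ is surjective, and $M_Q$ is a free $S_Q$-module with $g_j(Q)$ generators of degree $j$.
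\item[(b)] The module $M$ is finitely generated over $S'$, and $H=M/S'_{>0}M$ has a Lefschetz decomposition
\[
H=\bigoplus_j\;\bigoplus_{i=0}^{n-1-2j}\ell^iH_j^{\rm prim},
\]
in which $H_j^{\rm prim}$ lies in degree $j$ and each $\ell^iH_j^{\rm prim}$ has dimension $g_j$.
\end{enumerate}

\begin{pr}\label{pr_tail}
For every nonempty polytope $P$ and every integer $m$, we have
\begin{align}
\sum_Q\sum_{j\geq m}g_j(Q)&\leq\sum_{j\geq m}(n-2j)g_j,\label{eq_tail}\\
\sum_Q\sum_{j<m}g_j(Q)&\geq\sum_{j<m}(n-2j)g_j.\label{eq_head}
\end{align}
\end{pr}

\begin{proof}
The two inequalities are equivalent by (\ref{eq_one}), and they are trivial for $n=1$. Suppose that $n\geq2$. Let $\overline M$ and $\overline M_Q$ be the quotients of $M$ and $M_Q$ by the $S$-submodules generated by their elements of degree $<m$, and let $K$ be the fraction field of $S'$. By (b) and Nakayama's lemma,
\[
\dim_K\bigl(\overline M\otimes_{S'}K\bigr)\leq\dim_{\R}\bigl(H/\R[\ell]H_{<m}\bigr)=\sum_{j\geq m}(n-2j)g_j .
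\]

The hyperplane spanned by the cone over $Q$ does not contain $e$. Hence $S'\to S_Q$ is an isomorphism, and this hyperplane has an equation $\ell=\lambda_Q$, with $\lambda_Q\in S'$ linear. By (a), the space $\overline M_Q\otimes_{S'}K$ is a quotient of $\overline M\otimes_{S'}K$ of dimension $\sum_{j\geq m}g_j(Q)$, on which $\ell$ acts as the scalar $\lambda_Q$. These scalars are pairwise distinct, so $\overline M\otimes_{S'}K$ surjects onto the direct sum of these quotients. This proves (\ref{eq_tail}).
\end{proof}

\subsection*{Double counting}

\begin{proof}[Proof of Theorem~D]
To a triple $\tau=(F,i,j)$, where $F$ is a face and $i,j\geq 0$, we attach
\begin{alignat*}{2}
w(\tau)&=g_i(F)\,g_j^*(F,P),&\qquad \deg\tau&=r(F)-i+j,\\
e_-(\tau)&=r(F)-2i,&\qquad e_+(\tau)&=n-r(F)-2j .
\end{alignat*}
Then $z_k=\sum_{\deg\tau=k}w(\tau)$. We also have
\begin{equation}\label{eq_e}
e_+(\tau)-e_-(\tau)=n-2\deg\tau,\qquad e_-(\tau)=\deg\tau-i-j\leq\deg\tau .
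\end{equation}

Consider the sum
\[
W_k=\sum g_i(F)\,g_j^*(G,P),
\]
taken over all $(F,G,i,j)$ such that $F$ is a facet of $G$ and $r(F)-i+j\leq k$. For fixed $G$ and $j$, the last condition is a lower bound on $i$. Inequality (\ref{eq_tail}) for the polytope $G$ therefore gives
\[
W_k\leq\sum_{\deg\tau\leq k+1}e_-(\tau)w(\tau).
\]
For fixed $F$ and $i$, the same condition is an upper bound on $j$. Inequality (\ref{eq_head}) for the dual face $F^\diamond$ gives
\[
W_k\geq\sum_{\deg\tau\leq k}e_+(\tau)w(\tau).
\]
Here the empty face contributes nothing to the first bound, and $P$ contributes nothing to the second. Combining the two bounds with (\ref{eq_e}), we obtain
\[
\sum_{l\leq k}(n-2l)z_l\leq\sum_{\deg\tau=k+1}e_-(\tau)w(\tau)\leq(k+1)z_{k+1},
\]
which is (\ref{eq_D}).

Since $Z_P$ is palindromic, we have $2Z_P'(1)=nZ_P(1)$, so that
\[
J(t)=\frac{(1+t)Z_P'(t)-nZ_P(t)}{1-t}
\]
is a polynomial. Its coefficient of $t^k$ is the difference between the two sides of (\ref{eq_D}), hence it is nonnegative. The derivative of $Z_P(t)/(1+t)^n$ is $(1-t)J(t)/(1+t)^{n+1}$. Therefore $Z_P(t)/(1+t)^n$ attains its maximum on $[0,\infty)$ at $t=1$, which is the second assertion.

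Finally, $J(1)=(n-1)Z_P'(1)-2Z_P''(1)$, and this shows that the variance is equal to
\[
\frac n4-\frac{J(1)}{2Z_P(1)}.
\]
If $P$ is a simplex, then $Z_P=(1+t)^n$ and $J=0$. Otherwise $J(1)\geq J(0)=g_1+g_1^*>0$.
\end{proof}

\end{document}
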